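\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\O}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\ca}{\mathrm C^*}
\newcommand{\cred}{\mathrm C^*_r}
\newcommand{\cenv}{\mathrm C^*_{\mathrm{env}}}
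\newcommand{\cpr}{\rtimes^r}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$\ca$-envelopes for Fell bundles]{$\ca$-envelopes and the Hao-Ng
isomorphism for Fell bundles over groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\ca$-envelope of the reduced section algebra $\Gamma_r(\A)$
of any multiplicative subbundle $\A$ that generates a Fell bundle $\E$ over a
locally compact groupoid with a Haar system. For a Hausdorff groupoid the
answer is
\[
\cenv\big(\Gamma_r(\A)\big)\simeq\cred(\E/\I),
\]
where $\E/\I$ is the smallest quotient bundle that preserves the norms of
finite homogeneous matrices over $\A$. As an application, the reduced Hao-Ng
isomorphism holds for Fell bundles over Hausdorff groupoids, and in particular
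for twisted partial actions of locally compact groups.
\end{abstract}

\maketitle

\section{Introduction}

From an action of a locally compact group $G$ on a $\ca$-correspondence
$(X,C)$ one can form the Cuntz-Pimsner algebra and the crossed product in
either order. Hao and Ng \cite{HN} proved that the order does not matter when
$G$ is amenable. The \emph{reduced Hao-Ng isomorphism}
\begin{equation}\label{HN}
\O_X\cpr G\simeq\O_{X\cpr G}
\end{equation}
was then obtained for exact discrete groups in \cite{BKQR}, for all discrete
groups by Katsoulis \cite{Kat}, and for all locally compact groups by Dor-On
and Thompson \cite{DT}. Degenerate correspondences are covered in \cite{MS}
and product systems in \cite{Par}. Deaconu \cite{De} treats amenable
groupoids under a hypothesis on Katsura's ideal. The analogue of \eqref{HN}
for full crossed products is false \cite{DT2,MS}.

Following a programme of Katsoulis and Ramsey \cite{KR}, the paper \cite{Kat}
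deduces \eqref{HN} from an identity for non-selfadjoint operator algebras,
\begin{equation}\label{env}
\cenv(A\cpr G)\simeq\cenv(A)\cpr G .
\end{equation}
This identity has been proved for discrete groups \cite{Kat,KP} and, when $A$
is approximately unital, for abelian groups \cite{KR}, for hyperrigid algebras
\cite{KR2} and under a separation condition \cite{DT}. The general case is
recorded as open in \cite{Par}. For discrete groups one can go beyond crossed
products. Brix, Bruce and Dor-On \cite{BBD} showed that a normal coaction on
an operator algebra extends to its $\ca$-envelope, which therefore agrees with
the equivariant envelope of \cite{DKKLL}.

Our main result, Theorem~\ref{main}, contains \eqref{env} and the graded
setting of \cite{BBD} as special cases. It concerns an arbitrary Fell bundle
$\E$ over a locally compact groupoid and an arbitrary multiplicative subbundle
$\A$ generating it. We show that the Shilov ideal of the reduced section
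algebra of $\A$ is induced from an ideal $\J$ of $\E$. This ideal is defined
by norms of finite matrices, so it depends on neither the topology nor the
Haar system. When the groupoid is Hausdorff, it follows that the
$\ca$-envelope is the reduced algebra of a quotient bundle. No saturation,
separability, exactness or approximate unit is assumed, and the fibres of $\A$
over the units may be zero.

For bundles of crossed product type we identify $\J$ in Theorem~\ref{rigged}.
This gives \eqref{env} for twisted partial actions of locally compact groups
and for actions of Hausdorff groupoids. Theorem~\ref{HaoNg} is the resulting
Hao-Ng isomorphism for Fell bundles; it also says what replaces \eqref{HN}
over a non-Hausdorff groupoid. The last section applies Theorem~\ref{main} to
algebras that are not crossed products.

The proof in \cite{Kat} uses that a direct sum of maximal representations is
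maximal. For direct integrals this fails \cite{BD}, and our substitute is
Proposition~\ref{key}. Its proof dilates repeatedly, as Dritschel and
McCullough do \cite{DM}, but remains among regular representations. The room
left for further dilation shrinks geometrically, faster than the mass of the
vectors escapes from a fixed neighbourhood of the identity. We apply this to
the action of an isotropy group on an algebra of kernels, a device that Abadie
\cite{Ab} used for Fell bundles over groups. Passing from a grading to a dual
action is also the strategy of \cite{BBD}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Section algebras and their $\ca$-envelopes}

Square brackets denote closed linear spans. An ideal $J$ of a $\ca$-algebra
$D$ is a \emph{boundary ideal} for a subspace $B\subseteq D$ if $D\to D/J$ is
completely isometric on $B$. If $B$ is a subalgebra generating $D$, there is a
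largest boundary ideal, the \emph{Shilov ideal}, and the quotient by it is
$\cenv(B)$ \cite[Proposition 4.3.5]{BLM}. All isomorphisms below are the
canonical ones.

Throughout, $\G$ is a topological groupoid in which every point has a compact
Hausdorff neighbourhood and whose unit space $\G^0$ is Hausdorff. It carries a
right Haar system $(\nu_x)$, with $\nu_x$ of full support on $\G_x=s^{-1}(x)$.
Each $\G_x$ is Hausdorff: if $p_i\to p$ and $p_i\to q$ in $\G_x$, then the
constant net $p_i^{-1}p_i=x$ tends to $p^{-1}q$, and points are closed.

Let $\E=(\E_g)$ be an upper semicontinuous Fell bundle over $\G$, not
necessarily saturated; see \cite{MW,BHM}, and \cite{KS} for non-Hausdorff
groupoids. A \emph{subbundle} is a family of closed subspaces
$\V_g\subseteq\E_g$ in which the values of continuous $\V$-valued local
sections are dense. We write $\Gamma_c(\V)$ for the span of the compactly
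supported continuous sections of $\V$ over Hausdorff open sets, extended by
zero. For $d\in\Gamma_c(\E)$, $\supp d$ denotes a compact set off which $d$
vanishes. The convolution algebra $\Gamma_c(\E)$ acts on the Hilbert
$\E_x$-module $L^2(\G_x,\E)$ by
\[
(d\zeta)(p)=\int d(pq^{-1})\zeta(q)\,d\nu_x(q),
\]
and $\cred(\E)$ is its completion in the supremum of these operator norms. If
$d$ vanishes off a compact set $L$, then $\|d\|\le c_L\|d\|_\infty$. The
closure of $\Gamma_c(\V)$ in $\cred(\E)$ is denoted by $\Gamma_r(\V)$.

We say that sections converge \emph{inductively} if they converge uniformly
and vanish off a fixed compact set. Two standard facts will be used.
\begin{itemize}
\item[(F1)] Over a locally compact Hausdorff space, let $w$ be a compactly
supported continuous section whose values lie pointwise in the closed span of
a family of continuous sections $v_j$. Then $w$ is an inductive limit of
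finite sums $\sum f_jv_j$ with $f_j\in C_c$.
\item[(F2)] For continuous local sections $v,w$, the product $v(g)w(h)$ is a
limit of values $((fv)*w)(gh)$, with bump functions $f$ concentrating at $g$.
\end{itemize}
For subbundles $\V,\W$, let $(\V\W)_g$ be the closed span of all $\V_h\W_k$
with $hk=g$. This is a subbundle, and
\begin{equation}\label{prod}
\Gamma_r(\V\W)=[\Gamma_r(\V)\Gamma_r(\W)].
\end{equation}
Indeed, partitions of unity reduce us to convolutions $v*w$ with
$\supp v\cdot\supp w$ inside a Hausdorff open set $U$. Their values are total
by (F2). For $f\in C_c(U)$, the Stone-Weierstrass theorem approximates
$f\cdot(v*w)$ by sums of sections $(f_1v)*(f_2w)$, and (F1) applies.

\begin{definition}
An \emph{algebra bundle} in $\E$ is a subbundle $\A$ with
$\A_g\A_h\subseteq\A_{gh}$, such that each fibre of $\E$ is the closed span of
products of elements of $\A\cup\A^*$.
\end{definition}

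By \eqref{prod} and (F1), $\Gamma_r(\A)$ is then an operator algebra that
generates $\cred(\E)$.

An \emph{ideal} of $\E$ is a family of closed subspaces $\L_g\subseteq\E_g$
that is stable under multiplication by $\E$ on both sides. We do not require
it to be a subbundle. As usual,
$\L_g=[\E_g\L_{s(g)}]=\{e\in\E_g: e^*e\in\L_{s(g)}\}$. Put
\[
\Ind\L=\{z\in\cred(\E):\sca{\zeta,z\zeta'}\in\L_x\text{ for all }x\in\G^0,\
\zeta,\zeta'\in L^2(\G_x,\E)\}.
\]
This is the common kernel of the regular representations induced from the
algebras $\E_x/\L_x$. If $\G$ is Hausdorff and $\L$ is a subbundle, then
$\E/\L$ is a Fell bundle \cite{IW,BHM}, and the definition of the reduced norm
gives $\cred(\E/\L)=\cred(\E)/\Ind\L$.

For a finite set $F\subseteq\G_x$, the matrices $(e_{pq})_{p,q\in F}$ with
$e_{pq}\in\E_{pq^{-1}}$ form a $\ca$-algebra $M_F(\E)$. Its norm is the
supremum of the norms on the modules $\bigoplus_{p\in F}\E_{py^{-1}}$,
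$y\in\G_x$.

\begin{definition}
An ideal $\L$ of $\E$ is a \emph{boundary ideal} for an algebra bundle $\A$ if
$M_F(\L)$ is a boundary ideal for $M_F(\A)$ for every $x\in\G^0$ and every
finite $F\subseteq\G_x$.
\end{definition}

Fix an algebra bundle $\A$. All our constructions commute with passing to
$M_n(\A)\subseteq M_n(\E)$, so we write norm inequalities for $n=1$ only.

We next introduce the algebras of kernels. Fix $x\in\G^0$, and write $P=\G_x$
and $H=\G_x^x$. For a subbundle or an ideal $\V$, let $\bbK_x(\V)$ be the
space of compactly supported continuous maps $k\colon P\times P\to\E$ with
$k(p,q)\in\V_{pq^{-1}}$. Let $\mu$ be a positive Radon measure on $P$. For
$y\in P$, the compactly supported continuous sections
$p\mapsto\zeta(p)\in\E_{py^{-1}}$ complete to a Hilbert $\E_{r(y)}$-module
$\M_y(\mu)$. The formula $\sca{\zeta,\zeta'}=\int\zeta^*\zeta'\,d\mu$ also
pairs $\M_p(\mu)$ with $\M_q(\mu)$, with values in $\E_{pq^{-1}}$. For
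$e=\sca{\zeta,\zeta'}$ we have
\begin{equation}\label{mixed}
e^*e=\sca{\zeta e,\zeta'},\qquad \zeta e\in\M_q(\mu),
\end{equation}
so this pairing satisfies the Cauchy-Schwarz inequality. Under
$\mu$-convolution, $\bbK_x(\E)$ is a $*$-algebra acting on each $\M_y(\mu)$.
Let $\|k\|_\mu$ be the supremum over $y$ of the operator norms. We have
\begin{equation}\label{value}
(k_1^*kk_2)(p,q)=\sca{k_1(\cdot,p),k\,k_2(\cdot,q)}.
\end{equation}
For $k_1,k_2$ supported in $K\times K$, Cauchy-Schwarz gives
\begin{equation}\label{est}
\|k_1\|_\mu\le\mu(K)\|k_1\|_\infty,\qquad
\|k_1^*kk_2\|_\infty\le\mu(K)\|k_1\|_\infty\|k\|_\mu\|k_2\|_\infty .
\end{equation}

\begin{lemma}\label{cont}
Let $K\subseteq P$ be compact and let $k\in\bbK_x(\E)$ be supported in
$K\times K$. Then $\mu\mapsto\|k\|_\mu$ is weak$^*$ continuous on the positive
Radon measures on $K$.
\end{lemma}

\begin{proof}
The function is the supremum of the continuous functions
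$\mu\mapsto\|k\zeta\|_\mu/(\|\zeta\|_\mu+\eps)$, so it is lower
semicontinuous. By \eqref{est}, for $n\ge2$,
\[
\|k\|_\mu^{2n}\le\mu(K)\|(k^*k)^n\|_\infty
\le\mu(K)^2\|k\|_\infty^2\|k\|_\mu^{2n-2}.
\]
Hence $\|k\|_\mu=\inf_{n\ge2}\big(\mu(K)\|(k^*k)^n\|_\infty\big)^{1/2n}$. Now
$(k^*k)^n(p,q)$ is an integral over $t\in K^{2n-1}$. By (F1) its integrand is
a uniform limit of sums of terms $f(t)w(p,q)$, with $f$ scalar and continuous.
So $(k^*k)^n$ depends continuously on $\mu$ in the uniform norm, and the
infimum is upper semicontinuous.
\end{proof}

From now on $\mu=\nu_x$ unless it is displayed, and $\wh\V_x$ is the closure
of $\bbK_x(\V)$ among the bounded families of adjointable operators on the
modules $\M_y$. For $0\le\xi\in C_c(P)$ we have
$\|k\|_{\xi^2\nu_x}=\|\xi k\xi\|$. Right translation identifies $\M_y$ with
$L^2(\G_{r(y)},\E)$. So $\cred(\E)$ acts on these modules, as does $C_b(P)$,
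and both act as multipliers of $\wh\E_x$; we do not name these maps. An
element $d\in\Gamma_c(\E)$ acts by the kernel $d(pq^{-1})$. This kernel is
continuous even if $\G$ is not Hausdorff, since $\{(p,q):pq^{-1}\in L\}$ is
closed for compact $L$.

The map $(p,q)\mapsto(pq^{-1},q)$ identifies $P\times P$ with a closed subset
of $\G\times P$. Using a partition of unity, (F1) and the Stone-Weierstrass
theorem in these coordinates, we obtain for every subbundle $\V$:
\begin{itemize}
\item[(F3)] Each $k\in\bbK_x(\V)$ is a uniform limit of sums of kernels
$v\xi$, with $v\in\Gamma_c(\V)$ and $\xi\in C_c(P)$ supported in fixed compact
sets. The same is true of the kernels $\xi v$.
\end{itemize}
Thus $\wh\V_x=[\Gamma_r(\V)C_c(P)]=[C_c(P)\Gamma_r(\V)]$, and the algebra
$\wh\A_x$ generates $\wh\E_x$. By \eqref{est}, we have
$\bbK_x(\E)\wh\E_x\bbK_x(\E)\subseteq\bbK_x(\E)$, and \eqref{value} holds for
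all $k\in\wh\E_x$. For an ideal $\L$ it follows that
\begin{equation}\label{ind}
z\in\Ind\L\iff z\xi\in\wh\L_x\text{ for all }x\in\G^0,\ \xi\in C_c(\G_x).
\end{equation}
Indeed, if $z\in\Ind\L$, then $k_1^*z\xi k_2$ is $\L$-valued by \eqref{mixed}
and \eqref{value}, and we let $k_1,k_2$ run through an approximate unit. The
converse holds because $\sca{\zeta,k\zeta'}\in\L_x$ for $k\in\bbK_x(\L)$ and
$\zeta,\zeta'\in\M_x$.

\begin{lemma}\label{shilov}
There is a largest boundary ideal $\J$ for $\A$. For each $x$, the Shilov
ideal of $\wh\A_x$ in $\wh\E_x$ is $\wh\J_x$.
\end{lemma}

\begin{proof}
Let $S_x$ be the Shilov ideal of $\wh\A_x$, and let
$S_x^0=S_x\cap\bbK_x(\E)$. This is dense in $S_x$, as it contains
$\bbK_x(\E)S_x\bbK_x(\E)$. For $p,q\in\G_x$, let $\J_{pq^{-1}}$ be the closure
of $\{w(p,q):w\in S_x^0\}$. Two factorisations of $g$ as $pq^{-1}$ differ by a
right translation, and right translations preserve the Shilov ideals. So
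$\J_g$ is well defined, and $\J$ is an ideal by (F2) applied to kernels.

Let $F\subseteq P$ be finite, $a\in\bbK_x(\A)$ and $w\in S_x^0$. Then
$\|\xi a\xi\|\le\|\xi(a+w)\xi\|$. Let $\xi^2\nu_x$ tend to the counting
measure on $F$. Lemma~\ref{cont} gives $\|a\|\le\|a+w\|$ for the restrictions
to $F\times F$. These restrictions are dense in $M_F(\A)$ and $M_F(\J)$,
because $\bbK_x(\A)$ and $S_x^0$ are $C_c(P)$-bimodules. Hence $\J$ is a
boundary ideal.

Let $\L$ be any boundary ideal, $a\in\bbK_x(\A)$ and $w\in\bbK_x(\L)$. Then
$\|a\|_\mu\le\|a+w\|_\mu$ for all finitely supported $\mu$. By
Lemma~\ref{cont} the same holds for $\mu=\xi^2\nu_x$, and hence for $\nu_x$.
Thus $\wh\L_x\subseteq S_x$. Evaluating the kernels $\zeta(p)\,l\,\zeta'(q)^*$,
$l\in\L_x$, at $(x,x)$ gives $\L_x\subseteq\J_x$, so $\L\subseteq\J$. Finally,
$\wh\J_x\subseteq S_x$ and $S_x^0\subseteq\bbK_x(\J)$.
\end{proof}

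We call $\J$ the \emph{Shilov ideal} of $\A$. To compare it with the Shilov
ideal of $\Gamma_r(\A)$ we need a result on group actions. Let $\beta$ be a
point-norm continuous action of a locally compact group $H$ on a
$\ca$-algebra $C$, and let $A\subseteq C$ be an invariant subspace generating
$C$. We use left Haar measure $|\cdot|$, with modular function $\Delta$. For a
representation $\pi$ of $C$ on $\H$, define on $L^2(H,\H)$
\[
(\tpi(c)\zeta)(t)=\pi(\beta_t^{-1}(c))\zeta(t),\qquad
(\lambda_h\zeta)(t)=\zeta(h^{-1}t).
\]
Functions on $H$ act by multiplication, and $\omega_f$ is the vector
functional of $f\in L^2(H)$. An \emph{extension} for $\tpi$ is a completely
positive contraction $\Psi\colon C\to B(L^2(H,\H))$ with $\Psi|_A=\tpi|_A$. It
is \emph{equivariant} if $\Psi(\beta_h(c))=\lambda_h\Psi(c)\lambda_h^*$.

\begin{proposition}\label{key}
For every state $\omega$ of $C$ there are nets of non-degenerate
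representations $\pi_i$ of $C$ on $\H_i$ and of positive normal functionals
$\omega_i$ on $B(\H_i)$, with $\|\omega_i\|\le1$, such that
\begin{itemize}
\item[(i)] $\omega_i(\pi_i(a))\to\omega(a)$ for all $a\in A$;
\item[(ii)] $\sup_\Psi\,(\omega_f\otimes\omega_i)
\big(|\Psi(c)-\tpi_i(c)|^2\big)\to0$ for all $c\in C$ and $f\in L^2(H)$, where
$\Psi$ runs over the extensions for $\tpi_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Adjoin a unit to $C$, replace $A$ by $S=[A+A^*+\bbC1]$, and use unital maps.
At the end one restricts $\pi_i$ and $\omega_i$ to the essential subspace of
the original algebra.

\emph{Step 1: convex elements.} In the spirit of \cite{DK}, call $u=u^*\in C$
\emph{convex} if $\Psi(u)\ge\rho(u)$ whenever $\rho$ is a representation and
$\Psi$ is a unital completely positive map agreeing with $\rho$ on $S$. The
convex elements form a closed $\beta$-invariant cone, and their span is dense.
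To see the latter, let $b=b^*\in M_n(S)$ and let $t$ be real and small.
Choi's inequality $\Psi(y^{-1})\ge\Psi(y)^{-1}$ for positive invertible $y$
\cite{Choi} shows that $v^*(1-tb)^{-1}v$ is convex for $v\in\bbC^n$.
Polarising and differentiating at $t=0$, we find all entries of all powers of
$b$ in the closed span. Every product of elements of $S$ is such an entry, for
a tridiagonal $b$.

Call a bounded, compactly supported Borel function $\eta$ on $H$
\emph{normalised} if $\int|\eta(t^{-1})|^2dt=1$. Fix a convex $u$, a compact
$Z\subseteq H$, a symmetric, relatively compact open neighbourhood $V$ of the
identity, and $\delta>0$. Put $u_V=|V|^{-1}\int_V\beta_t^{-1}(u)\,dt$. We
shall find a representation $\pi$ and a normal state $\omega'$ such that
\begin{itemize}
\item[(a)] $\omega'(\pi(b))\ge0$ whenever $b=b^*\in S$ and
$\omega(\beta_t(b))\ge0$ for all $t\in V^2$;
\item[(b)] $(\omega_\eta\otimes\omega')(\Psi(u_V)-\tpi(u_V))\le\delta$ for all
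extensions $\Psi$ and all normalised $\eta$ supported in $Z$.
\end{itemize}
This suffices. Take for $u$ the sum of a growing finite set of convex
elements, let $Z$ grow, and let $V$ and $\delta$ shrink. Applying (a) to
$\eps\pm(b-\omega(b))$ gives (i). For convex $c$ we have $c_V\to c$ and
$0\le\Psi(c)-\tpi(c)\le2\|c\|$. So (b) gives (ii) for convex $c$ and
$f\in C_c(H)$, and density gives the rest.

\emph{Step 2: choice of constants.} If $\Psi$ is an extension for $\tpi$ and
$\eta$ is normalised, then
\[
\Psi^\eta(c)=\int_H\lambda_t\,\bar\eta\,\Psi(\beta_t^{-1}(c))\,\eta\,
\lambda_t^*\,dt
\]
is an equivariant extension. For a symmetric, relatively compact open
neighbourhood $U$ of the identity, put
$\Theta_U(T)=|U|^{-1}\int1_{tU}T1_{tU}\,dt$. This normal unital completely
positive map fixes $\tpi(C)$. If $\Psi$ is equivariant and
$\eta=|U|^{-1/2}1_U$, then $\Psi^\eta=\Theta_U\circ\Psi$.

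Choose a symmetric open neighbourhood $V_1$ of the identity with
$\overline{V_1^2}\subseteq V$, and a compact set $L\supseteq VZV$. Put
\[
f_0=\int_{V_1}1_{tV_1}\,dt\in C_c(V),\qquad
g_h(t)=\Delta(t)^{-1}f_0(t)f_0(h^{-1}t),\qquad
w=\int_L\beta_h^{-1}(u)\,dh .
\]
The element $w$ is convex. Choose $0\le f_1\in C_c(V)$, $f_1\neq0$, with
$g_h\ge f_1$ for all $h$ near the identity. For a function $F$ on $H$ let
$MF(s)=|V|^{-1}\int_{sV}F(t)\,dt$. Since $Mf_1$ is continuous and strictly
positive on $\supp f_1$, there is $\kappa\in(0,1]$ with $Mf_1\ge\kappa f_1$.

Only now do we set $\eps=\kappa/4$. Take a compact $V_0\subseteq V$ with
$|V_0|\ge(1-\eps)|V|$, and then $U$ as above with $V_0^{-1}U\subseteq V$. For
$t\in sV_0$ we have $sU\subseteq tV$. Hence
$1_{sU}\Theta_V(T)1_{sU}\ge(1-\eps)1_{sU}T1_{sU}$ for $T\ge0$, and so
\begin{equation}\label{folner}
\Theta_U\Theta_V(T)\ge(1-\eps)\Theta_U(T)\qquad(T\ge0).
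\end{equation}

\emph{Step 3: the iteration.} For a representation $\pi$ on $\H$ and a normal
state $\tau$ on $B(L^2(H,\H))$, let
\[
\gamma(\tau)=\max\{\tau(\Psi(w)-\tpi(w)):\Psi\text{ an equivariant
extension for }\tpi\}.
\]
The maximum exists by point-weak$^*$ compactness. Given $(\pi,\tau)$, put
$\sigma=\tau\circ\Theta_U$. Then $\gamma(\sigma)\le\gamma(\tau)$ by Step 2.
Let $\Psi$ attain $\gamma(\sigma)$, and let $\pi'$ be a Stinespring dilation
of $\Psi$ on $\H'\supseteq L^2(H,\H)$. The isometry
\[
W\colon L^2(H,\H)\to L^2(H,\H'),\qquad
(W\zeta)(t)=|V|^{-1/2}1_V\lambda_t^*\zeta,
\]
intertwines the left translations and satisfies
$W^*\tpi'(c)W=\Theta_V(\Psi(c))$. Put $\tau'=\sigma(W^*\cdot W)$. If $\Psi'$
is an equivariant extension for $\tpi'$, then $W^*\Psi'(\cdot)W$ is one for
$\tpi$. By \eqref{folner},
\begin{align*}
\tau'(\Psi'(w)-\tpi'(w))
&=\sigma\big(W^*\Psi'(w)W-\tpi(w)\big)
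 -\sigma\big(\Theta_V(\Psi(w)-\tpi(w))\big)\\
&\le\gamma(\sigma)-(1-\eps)\gamma(\sigma).
\end{align*}
Thus $\gamma(\tau')\le\eps\gamma(\tau)$. Start from the GNS representation
$\pi_0$ of $\omega$, with cyclic vector $v$, and from the vector state
$\tau_0$ of $|V|^{-1/2}1_V\otimes v$. We obtain pairs $(\pi_n,\tau_n)$, with
$\pi_n$ acting on $\H_n$, such that
\begin{equation}\label{decay}
\gamma(\tau_n)\le2\|w\|(\kappa/4)^n.
\end{equation}

\emph{Step 4: the mass near the identity.} For $F\in C_c(H,S)$, let $\tpi(F)$
be multiplication by $t\mapsto\pi(\beta_t^{-1}(F(t)))$. Since $\Psi=\tpi$ on
$S$, direct computation gives
\[
W^*\tpi'(F)\lambda_hW=\tpi(MF)\lambda_h,\qquad
\Theta_U(\tpi(F)\lambda_h)=\tpi(\varphi_hF)\lambda_h,
\]
where $\varphi_h(s)=|sU\cap h^{-1}sU|/|U|$. With $M_hF=\varphi_h\cdot MF$,
induction gives
\[
\tau_n(\tpi_n(F)\lambda_h)=|V|^{-1}\int_{V\cap hV}
\omega\big(\beta_s^{-1}((M_h^nF)(s))\big)\,ds .
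\]
Define $Q\colon L^2(H,\H_n)\to\H_n$ by $Q\zeta=\int(f_0\zeta)(h^{-1})\,dh$,
and put $\psi_n=\tau_n(Q^*\cdot Q)$. For $b\in S$ we have
$Q^*\pi_n(b)Q=\int\tpi_n(F_h)\lambda_h\,dh$, where
$F_h(t)=g_h(t)\beta_t(b)$. Therefore
\[
\psi_n(\pi_n(b))=|V|^{-1}\int_H\int_{V\cap hV}
\omega\big(\beta_s^{-1}((M_h^nF_h)(s))\big)\,ds\,dh .
\]
The values of $M_h^nF_h$ lie in the closed convex cone generated by
$\{\beta_t(b):t\in V\}$. So for $b$ as in (a) the integrand is non-negative,
and $\psi_n(\pi_n(b))\ge0$.

Now take $b=1$. For $h$ in a neighbourhood of the identity that does not
depend on $n$, we have $g_h\ge f_1$, $\supp f_1\subseteq V\cap hV$, and
$\varphi_h\ge\frac12$ on $\supp f_1$. For these $h$,
$M_h^ng_h\ge(\kappa/2)^nf_1$. Hence, for some $c_0>0$,
\begin{equation}\label{mass}
\psi_n(1)\ge c_0(\kappa/2)^n.
\end{equation}

\emph{Step 5: arbitrary extensions.} Let $\Psi$ be any extension for $\tpi_n$,
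and let $\eta$ be normalised and supported in $Z$. Write $D=\Psi-\tpi_n$,
$D^\eta=\Psi^\eta-\tpi_n$ and $R=\big(\int_L\lambda_h\,dh\big)f_0$. The
function $R\zeta$ has the constant value $Q\zeta$ on $VZ$, so
$\eta\lambda_t^*R\zeta=\eta\otimes Q\zeta$ for $t\in V$. The integrand
defining $D^\eta(u)$ is positive. Restricting it to $V$ gives
\[
|V|\,(\omega_\eta\otimes\psi_n)(D(u_V))\le\tau_n(R^*D^\eta(u)R).
\]
On the other hand, two applications of the Cauchy-Schwarz inequality and the
equivariance of $D^\eta$ give
\[
R^*D^\eta(u)R\le|L|\,f_0D^\eta(w)f_0\le|L||V_1|^2\,\Theta_{V_1}(D^\eta(w)).
\]
As $\Theta_{V_1}\circ\Psi^\eta$ is an equivariant extension, we conclude that
\[
(\omega_\eta\otimes\psi_n)(D(u_V))\le|V|^{-1}|L||V_1|^2\,\gamma(\tau_n).
\]
By \eqref{decay} and \eqref{mass}, $\gamma(\tau_n)/\psi_n(1)=O(2^{-n})$. So
$\pi=\pi_n$ and $\omega'=\psi_n/\psi_n(1)$ satisfy (a) and (b) for large $n$.
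\end{proof}

The next lemma lets us work without approximate units. For $N=\bbC$ it is
Meyer's unitization theorem \cite{Mey}, and like his proof ours uses
fractional linear maps.

\begin{lemma}\label{meyer}
In a unital $\ca$-algebra, let $D$ be an ideal and $N$ a unital
$\ca$-subalgebra with $D\cap N=0$. Let $B\subseteq D$ be a closed subalgebra
with $NB+BN\subseteq B$. Then every boundary ideal $J\subseteq D$ for $B$ is a
boundary ideal for $B+N$.
\end{lemma}

\begin{proof}
The hypotheses pass to matrices. Let $q$ be the quotient map by $J$, and let
$y=b+n$ satisfy $\|q(y)\|<1$. Then $\|n\|<1$. The map
\[
m_n(z)=(1-nn^*)^{-1/2}(z-n)(1-n^*z)^{-1}(1-n^*n)^{1/2}
\]
is a bijection of the open unit ball, with inverse $m_{-n}$ \cite{Har}. By the
Neumann series, $m_{q(n)}(q(y))=q(b')$ for some $b'\in B$, and $\|b'\|<1$.
Then $y'=m_{-n}(b')$ lies in $n+B$, has norm less than $1$, and satisfies
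$q(y')=q(y)$. Since $q$ is injective on $B$, we have $y=y'$.
\end{proof}

We return to $P=\G_x$ and $H=\G_x^x$. The formula $\beta_t(k)(p,q)=k(pt,qt)$
defines a point-norm continuous action of $H$ on $\wh\E_x$ that preserves
$\wh\A_x$. On multipliers, it fixes $\cred(\E)$ and acts on $C_b(P)$ by right
translation. For $\xi\in C_c(P)$, define $\dot\xi$ on $\G^0$ by
$\dot\xi(r(p))=\int_H\xi(pt)\,dt$, and by zero off $r(P)$. This function
vanishes off $r(\supp\xi)$ and is continuous on $r(K)$ for each compact
$K\subseteq P$.

Let $\pi$ be a non-degenerate representation of $\wh\E_x$ on $\H$, extended to
multipliers. For $\xi\in C_c(P)$ and $F\in C_c(P\times H)$, define operators
$\H\to L^2(H,\H)$ by
\[
(R_\xi v)(t)=\Delta(t)^{-1/2}\pi(\beta_t^{-1}(\xi))v,\qquad
(T_Fv)(t)=\pi(F(\cdot,t))v .
\]
Then
\begin{equation}\label{R}
R_\xi^*R_\eta=\pi\big((\bar\xi\eta)^{\textstyle\cdot}\circ r\big),\qquad
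R_\xi^*\tpi(k)R_\eta=\int_H\pi(\beta_t(\bar\xi k\eta))\,dt,
\end{equation}
and $\tpi(\xi)R_\eta=R_{\xi\eta}$. For $\chi\in C_c(P)$ we have
$R_\xi\pi(\chi)=T_F$ with $F(p,t)=\Delta(t)^{-1/2}\xi(pt^{-1})\chi(p)$. These
functions span an inductively dense subspace of $C_c(P\times H)$, because
$(p,t)\mapsto(pt^{-1},p)$ is a homeomorphism onto a closed subset of
$P\times P$. So the ranges of the $R_\xi$ are total in $L^2(H,\H)$.

\begin{lemma}\label{transfer}
Let $J$ be a boundary ideal for $\Gamma_r(\A)$. There are a contraction
$\Phi\colon\cred(\E)\to B(\H)$ vanishing on $J$ and an extension $\Psi$ for
$\tpi$, relative to $\wh\A_x$, such that $\Psi(k\xi)=\Psi(k)\tpi(\xi)$ for all
$k\in\wh\E_x$ and $\xi\in C_c(P)$, and
\begin{equation}\label{link}
R_\xi^*\big(\Psi(d\eta)-\tpi(d\eta)\big)R_\xi
=\big(\Phi(d)-\pi(d)\big)\pi(\dot\eta\circ r)
\end{equation}
whenever $d\in\Gamma_c(\E)$, $\xi,\eta\in C_c(P)$ and
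$\bar\xi(d\eta)\xi=d\eta$.
\end{lemma}

\begin{proof}
The algebra $N=C_b(\G^0)$ acts by multipliers on $D=\cred(\E)$. Form the split
extension $D+N$, and represent it on $\H$ by $\pi$ and $f\mapsto\pi(f\circ r)$.
By Lemma~\ref{meyer} and Arveson's extension theorem, some unital completely
positive map $\Phi$ on $D+N$ vanishes on $J$ and agrees with this
representation on $\Gamma_r(\A)+N$. Let $\sigma$ be its Stinespring dilation
on $\K\supseteq\H$. Then $\H$ reduces $\sigma(N)$. Extend
$\sigma|_{C_0(\G^0)}$ to bounded Borel functions and write $e_Z=\sigma(1_Z)$.
On $\H$, its spectral measure is the image under $r$ of that of
$\pi|_{C_0(P)}$. Hence $\sigma(\dot\eta)|_\H=\pi(\dot\eta\circ r)$.

We first restrict $\sigma$ to the orbit of $x$. Let $K\subseteq P$ be compact,
and put $Z=r(K)$ and $Y=s^{-1}(Z)$, a closed subset of $\G$. If $g_i\to g$ in
$Y$, then along a subnet there are $q_i\to q$ in $K$ with $r(q_i)=s(g_i)$, and
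$g_iq_i\to gq$ in $P$. It follows that $Y$ is Hausdorff, and that a section
over $Y$ is continuous if its composition with $(p,q)\mapsto pq^{-1}$ is
continuous on $P\times K$.

Let $d$ be a continuous section over a Hausdorff open set $U$, supported in a
compact set $L\subseteq U$. Upper semicontinuity of the norm gives
\[
\|\sigma(d)e_Z\|\le\inf\{\|df\|:f\in C_c(\G^0),\ 1_Z\le f\le1\}
\le c_L\sup_{g\in Y}\|d(g)\|.
\]
So, by (F1), $d|_Y\mapsto\sigma(d)e_Z$ extends to an inductively continuous
linear map on the compactly supported continuous sections over $U\cap Y$.
These maps agree on overlaps. Partitions of unity on $Y$ patch them into one
map $\sigma_Z$, defined on all compactly supported continuous sections over
$Y$, such that $\sigma_Z(d|_Y)=\sigma(d)e_Z$ for all $d\in\Gamma_c(\E)$. In
particular, for compact $Z'$,
\begin{equation}\label{supp}
\sigma(d)e_Z=e_{Z'}\sigma(d)e_Z\quad\text{if }Z'\supseteq r(Y\cap\supp d),
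\end{equation}
because $fd=d$ on $Y$ whenever $f=1$ on $Z'$.

For $k\in\bbK_x(\E)$ supported in $K\times K$, the formula
$\dot k(pq^{-1})=\int_Hk(pt,qt)\,dt$ defines a compactly supported continuous
section over $Y$, and $k\mapsto\dot k$ is inductively continuous. Put
$\theta(k)=\sigma_Z(\dot k)$. For $d,d'\in\Gamma_c(\E)$, $\eta\in C_c(P)$ and
all large $K$ we claim that
\begin{equation}\label{theta}
\theta(d\eta)=\sigma(d)\sigma(\dot\eta),\quad
\theta(\eta d')=\sigma(\dot\eta)\sigma(d'),\quad
\theta(d\eta d')=\sigma(d)\sigma(\dot\eta)\sigma(d').
\end{equation}
For the first identity, write $\dot\eta=f1_Z$ with $f\in C_c(\G^0)$ and note
that $(d\eta)^{\textstyle\cdot}=(df)|_Y$. Together with (F3), this shows that
$\theta(k)$ does not depend on $K$ once $K$ is large, and that
$\theta(dk)=\sigma(d)\theta(k)$. For the second, put
$Z'=r(K\cup\supp d'\cdot K)$ and write $\dot\eta=f1_{Z'}$. Then
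$(\eta d')^{\textstyle\cdot}=(fd')|_Y$, and
\[
\theta(\eta d')=\sigma(f)\sigma(d')e_Z=\sigma(\dot\eta)\sigma(d')e_Z
=\sigma(\dot\eta)\sigma(d').
\]
Here we used \eqref{supp} first for $d'$ and $Z$, and then for $d'^*$ and
$r(\supp\eta)$. The third identity follows.

Extend $\theta$ to the $*$-algebra $\mathbb L=\bbK_x(\E)\oplus C_c(P)$, a
split extension, by $\theta(\eta)=\sigma(\dot\eta)$. We claim that the matrix
$(\theta(a_j^*a_l))$ is positive for all $a_1,\dots,a_n\in\mathbb L$. By (F3)
it suffices to take $a_j=\xi_jd_j$ with $d_j\in\Gamma_c(\E)\cup\{1\}$. Then
\eqref{theta} gives
$\theta(a_j^*a_l)=\sigma(d_j)^*\sigma((\bar\xi_j\xi_l)^{\textstyle\cdot})
\sigma(d_l)$, and the matrix of functions
$((\bar\xi_j\xi_l)^{\textstyle\cdot})$ is pointwise positive.

Let $\K'$ be the Hilbert space obtained from $\mathbb L\odot\H$ with the form
$\sca{a\otimes v,a'\otimes v'}=\sca{v,\theta(a^*a')v'}$. If $k\in\bbK_x(\E)$
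and $\|k\|<1$, then by \eqref{est} the binomial series for
$k'=1-(1-k^*k)^{1/2}$ converges inductively. So $k'\in\bbK_x(\E)$, and the
identity $1-k^*k=(1-k')^*(1-k')$ shows that left multiplication by $k$ is
contractive on $\K'$. We obtain a representation of $\wh\E_x$ on $\K'$. By
\eqref{R}, $R_\xi v\mapsto\xi\otimes v$ extends to an isometry
$L^2(H,\H)\to\K'$. Compressing by it gives a completely positive contraction
$\Psi$ with
\[
R_\xi^*\Psi(k)R_\eta=P_\H\,\theta(\bar\xi k\eta)|_\H\qquad(k\in\bbK_x(\E)).
\]
This formula implies $\Psi(k\xi)=\Psi(k)\tpi(\xi)$. Moreover,
\[
P_\H\,\theta(d\eta)|_\H-\int_H\pi(\beta_t(d\eta))\,dt
=\big(\Phi(d)-\pi(d)\big)\pi(\dot\eta\circ r),
\]
which is \eqref{link}. The right side vanishes for $d\in\Gamma_c(\A)$. Both
terms on the left are inductively continuous in the kernel $d\eta$, the second
by \eqref{R}. So (F3) gives $P_\H\theta(k)|_\H=\int\pi(\beta_t(k))\,dt$ for
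all $k\in\bbK_x(\A)$. By \eqref{R}, $\Psi=\tpi$ on $\wh\A_x$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\A$ be an algebra bundle in a Fell bundle $\E$ over $\G$, and let $\J$ be
its Shilov ideal. Then
\[
\cenv\big(\Gamma_r(\A)\big)\simeq\cred(\E)/\Ind\J .
\]
If $\G$ is Hausdorff, then among the boundary ideals for $\A$ that are
subbundles there is a largest one, $\I$, and
\[
\cenv\big(\Gamma_r(\A)\big)\simeq\cred(\E/\I).
\]
\end{theorem}

\begin{proof}
Let $b\in\Gamma_r(\A)$ and $z\in\Ind\J$. For $\xi\in C_c(\G_x)$ with
$0\le\xi\le1$, Lemma~\ref{shilov} and \eqref{ind} give
$\|b\xi\|\le\|(b+z)\xi\|\le\|b+z\|$. The supremum of the left side over $x$
and $\xi$ is $\|b\|$. So $\Ind\J$ is a boundary ideal.

Conversely, let $J$ be a boundary ideal for $\Gamma_r(\A)$, and fix $x$. By
(F3), $J'=[\wh\E_x\,J\,C_c(P)]$ is an ideal of $\wh\E_x$ containing $JC_c(P)$.
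By Lemma~\ref{shilov} and \eqref{ind}, it suffices to show that $J'$ is a
boundary ideal for $\wh\A_x$.

Let $\omega$ be a state of $\wh\E_x$. Take $(\pi_i,\omega_i)$ from
Proposition~\ref{key}, and $\Phi_i,\Psi_i$ from Lemma~\ref{transfer}. For an
operator $T$ defined on $\H_i$, put $\|T\|_i=\omega_i(T^*T)^{1/2}$. We claim
that
\begin{equation}\label{small}
\|(\Psi_i(k)-\tpi_i(k))T_F\|_i\to0\qquad(k\in\wh\E_x,\ F\in C_c(P\times H)).
\end{equation}
If $F(p,t)=\xi(pt^{-1})f(t)$, then $T_Fv=\tpi_i(\xi)(f\otimes v)$, and
\eqref{small} is Proposition~\ref{key}(ii) for $k\xi$. Such $F$ span an
inductively dense subspace, and
$\|T_F\|^2\le\int\|F(\cdot,t)\|_\infty^2\,dt$ for every $i$. This proves the
claim.

Given $d\in\Gamma_c(\E)$ and $\chi\in C_c(P)$, choose $\eta\in C_c(P)$ with
$\dot\eta\circ r=1$ on $\supp\chi$, and then $\xi$ as in \eqref{link}.
Multiply \eqref{link} on the right by $\pi_i(\chi)$. We have
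$R_\xi\pi_i(\chi)=T_F$ with $F$ independent of $i$, and $\|R_\xi\|$ is bounded
in $i$. So \eqref{small} gives
\[
\|(\Phi_i(d)-\pi_i(d))\pi_i(\chi)\|_i\to0 .
\]
By continuity this holds for all $d\in\cred(\E)$. As $\Phi_i$ vanishes on $J$,
the closed left ideal $\{c\in\wh\E_x:\|\pi_i(c)\|_i\to0\}$ contains $JC_c(P)$,
and hence $J'$. Therefore, for $a\in\wh\A_x$ and $w\in J'$,
\[
\omega(a)=\lim_i\omega_i(\pi_i(a+w)).
\]
So the numerical radius of $a$ is at most that of $a+w$. The same holds for
the bundles $M_{2n}(\A)\subseteq M_{2n}(\E)$. Since
$\left(\begin{smallmatrix}0&c\\0&0\end{smallmatrix}\right)$ has numerical
radius $\|c\|/2$, the ideal $J'$ is a boundary ideal. This proves the first
assertion.

Now let $\G$ be Hausdorff, and let $\I_g$ be the closure of the set of values
at $g$ of compactly supported continuous $\J$-valued sections. These sections
form an ideal under convolution, so $\I$ is an ideal by (F2). It is the
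largest subbundle contained in $\J$. It remains to show that
$\Ind\J\subseteq\Ind\I$. For $d_1,d_2\in\Gamma_c(\E)$ and $z\in\cred(\E)$,
consider the section
\[
g\longmapsto\sca{d_1(\cdot\,g^{-1}),z\,d_2}\in\E_g ,
\]
where the pairing is taken over $\G_{s(g)}$. Its uniform norm is at most a
constant times $\|z\|$, and for $z\in\Gamma_c(\E)$ it is $d_1^**z*d_2$. Since
$\G$ is Hausdorff, it is therefore continuous for every $z$. For $z\in\Ind\J$
it is $\J$-valued by \eqref{mixed}, and hence $\I$-valued. Evaluating at units
gives $z\in\Ind\I$.
\end{proof}

To recover identities of the form \eqref{env} we must find the Shilov ideal
over the units. We do so for a class of bundles named after Blecher's rigged
modules \cite{Bl}. The \emph{unit algebra} of a bundle is the algebra of its
continuous sections over $\G^0$ that vanish at infinity.

\begin{definition}
A subbundle $\A$ with $\A_g\A_h\subseteq\A_{gh}$ is \emph{rigged} if $\A_x$
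generates $\E_x$ for every unit $x$, and for every $g$ there are nets of
finite contractive rows $\mathsf r_i$ over $\A_g$ and columns $\mathsf c_i$
over $\A_{g^{-1}}$ with $\mathsf r_i\mathsf c_ie\to e$ for all $e\in\E_g$.
\end{definition}

In this case $\E_g=[\A_g\E_{s(g)}]$, so $\A$ is an algebra bundle. Here are
two examples. In both, $A$ is a closed subalgebra generating a $\ca$-algebra
$C$, we have $\cred(\E)=C\cpr\G$, and we write $A\cpr\G$ for $\Gamma_r(\A)$.

First, let $\alpha$ be an action of $\G$ on a $C_0(\G^0)$-algebra $C$. Suppose
that $A$ is a $C_0(\G^0)$-submodule with a contractive approximate unit
$(e_i)$, and that $\alpha_g(A_{s(g)})=A_{r(g)}$. Then $\A_g=A_{r(g)}\delta_g$
is rigged in $\E_g=C_{r(g)}\delta_g$, with $\mathsf r_i=e_i\delta_g$ and
$\mathsf c_i=\alpha_g^{-1}(e_i)\delta_{g^{-1}}$.

Second, let $(C_t,\alpha_t,w(s,t))$ be a continuous twisted partial action of
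a locally compact group on $C$, with Fell bundle $\E_t=C_t\delta_t$ \cite{Ex}.
Put $A_t=A\cap C_t$. Suppose that the action restricts to $A$, in the
following sense: $\A_t=A_t\delta_t$ is a multiplicative subbundle,
$\alpha_t(A_{t^{-1}})=A_t=A_tw(t,t^{-1})$, and $A_t$ contains a contractive
approximate unit $(e_i)$ for $C_t$. Then $\A$ is rigged, since
$\mathsf r_i=e_i\delta_t$ and
$\mathsf c_i=\alpha_t^{-1}(e_iw(t,t^{-1})^*)\delta_{t^{-1}}$ have product
$e_i^2$.

\begin{theorem}\label{rigged}
Let $\A$ be an algebra bundle in $\E$, and let $A\subseteq E$ be the unit
algebras of $\A$ and $\E$.
\begin{itemize}
\item[(i)] If $\G$ is Hausdorff and $E=\cenv(A)$, then
$\cenv(\Gamma_r(\A))\simeq\cred(\E)$.
\item[(ii)] If $\A$ is rigged, then $\E_x/\J_x=\cenv(\A_x)$ for all
$x\in\G^0$.
\item[(iii)] If $\A$ is rigged and $\G$ is Hausdorff, then the unit algebra of
$\E/\I$ is $\cenv(A)$.
\end{itemize}
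In particular, in both examples above with $\G$ Hausdorff, the action descends
to $\cenv(A)$ and $\cenv(A\cpr\G)\simeq\cenv(A)\cpr\G$.
\end{theorem}

\begin{proof}
For Hausdorff $\G$, the unit algebra of $\I$ is
$I=\{e\in E:e(x)\in\J_x\text{ for all }x\}$. Indeed, for such $e$ and
$d\in\Gamma_c(\E)$, the section $g\mapsto d(g)e(s(g))$ is continuous and
$\J$-valued. Each $\J_x$ is a boundary ideal for $\A_x$, so $I$ is a boundary
ideal for $A$. In case (i) this forces $I=0$, and so $\I=0$.

(ii) Let $S_x$ now denote the Shilov ideal of $\A_x$ in $\E_x$. Then
$\J_x\subseteq S_x$. Let $g$ have source $x$ and range $y$, and take
$a\in\A_y$ and $w\in[\E_gS_x\E_g^*]$. For $e\in\E_g$ we have
$ae=\lim\mathsf r_i(\mathsf c_ia\mathsf r_i)\mathsf c_ie$. The matrices
$\mathsf c_ia\mathsf r_i$ and $\mathsf c_iw\mathsf r_i$ have entries in $\A_x$
and $S_x$ respectively. So the norm of $a$ as an operator on $\E_g$ is at most
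\[
\sup_i\|\mathsf c_ia\mathsf r_i\|\le\sup_i\|\mathsf c_i(a+w)\mathsf r_i\|
\le\|a+w\|.
\]
The norm of $a$ in $\E_y/[\E_g\E_g^*]$ is also at most $\|a+w\|$. These two
representations of $\E_y$ are jointly faithful, so $\|a\|\le\|a+w\|$. Hence
$\E_gS_x\E_g^*\subseteq S_y$, and $\L_g=[\E_gS_{s(g)}]$ defines an ideal with
$\L_x=S_x$. The displayed estimate applies equally to $a\in M_F(\A)$ and
$w\in M_F(\L)$ acting on $\bigoplus_{p\in F}\E_{pq^{-1}}$, if we use the block
diagonal matrices built from the rows and columns for the elements $pq^{-1}$.
Taking the supremum over $q$, we see that $\L$ is a boundary ideal. So
$S_x\subseteq\J_x$.

(iii) By (F1), $A$ generates $E$. Let $S$ be its Shilov ideal, so that
$I\subseteq S$. For $a\in A$ and $w\in S$,
\[
\|a(x)\|=\inf_f\|fa\|\le\inf_f\|f(a+w)\|=\|a(x)+w(x)\|,
\]
where $f\in C_c(\G^0)$, $0\le f\le1$ and $f(x)=1$. So the image of $S$ in
$\E_x$ is a boundary ideal for $\A_x$. By (ii), $S\subseteq I$.

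In the examples, the Shilov ideal $I$ is thus invariant, and $\E/\I$ is the
bundle of the induced action on $C/I$. Theorem~\ref{main} gives the last
assertion.
\end{proof}

Part (i) gives \eqref{env} for every action of a locally compact group on an
operator algebra, with or without an approximate unit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hao-Ng isomorphism for Fell bundles}

We regard a non-degenerate $\ca$-correspondence $(X,C)$ as a subset of its
Toeplitz algebra $\T_X$. The closed algebra it generates is the tensor algebra
$\T_X^+$. By \cite[Theorem 3.7]{KK}, the Shilov ideal of $\T_X^+$ is the
kernel of $\T_X\to\O_X$. In \cite{Kat}, a group action on $(X,C)$ is treated
as an action on $\T_X$ preserving $C$ and $X$. We adapt that description to
bundles.

\begin{definition}
A \emph{Fell action} of $\G$ on $(X,C)$ consists of a Fell bundle $\E$ with
unit algebra $\T_X$ and a Fell subbundle $\N$ with unit algebra $C$, such that
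\[
\E_g=[\N_g\E_{s(g)}]\qquad\text{and}\qquad[\N_gX_{s(g)}]=[X_{r(g)}\N_g]
\]
for all $g$. Here $C_x$ and $X_x$ are the images of $C$ and $X$ in $\E_x$.
\end{definition}

An action of a group or groupoid on $\T_X$ that preserves $C$ and $X$ gives a
Fell action, with $\N_g=C_{r(g)}\delta_g$. So does a continuous twisted
partial action of a group on $\T_X$ that restricts to one on $C$, provided
that its domains are generated by the domains $C_t\subseteq C$ and that
$\alpha_t([C_{t^{-1}}X])=[C_tX]=[XC_t]$.

Given a Fell action, put $\X_g=[\N_gX_{s(g)}]$. This subbundle is a bimodule
over $\N$, and $\X_g^*\X_h\subseteq\N_{g^{-1}h}$. Hence
$X\cpr\G:=\Gamma_r(\X)$ is a correspondence over $C\cpr\G:=\Gamma_r(\N)$, with
inner product $\sca{y,y'}=y^*y'$. For a group action this is the usual reduced
crossed product correspondence. The subbundle $\A_g=[\N_g\T^+_{X_{s(g)}}]$ is
multiplicative, and its unit algebra is $\T_X^+$. It is rigged, because it
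contains $\N$ and $[\N_g\N_g^*]$ has an approximate unit of the form
$\mathsf r_i\mathsf r_i^*$, with $\mathsf r_i$ finite contractive rows over
$\N_g$.

For group actions, the following is in \cite{Kat,KR2}.

\begin{theorem}\label{tensor}
For every Fell action of $\G$ on $(X,C)$ we have $C\cpr\G\simeq\cred(\N)$,
\[
\cred(\E)\simeq\T_{X\cpr\G}\qquad\text{and}\qquad
\Gamma_r(\A)\simeq\T^+_{X\cpr\G}.
\]
\end{theorem}

\begin{proof}
The Toeplitz representations of $(X_x,C_x)$ are those of $(X,C)$ that vanish
on $C_0(\G^0\setminus\{x\})C$, so $\E_x=\T_{X_x}$. Represent $C_x$ faithfully
and non-degenerately on $\H_x$. Then $\E_x$ acts faithfully on
$\F_x=\bigoplus_{n\ge0}X_x^{\otimes n}\otimes\H_x$, and $\cred(\E)$ acts
faithfully on $\K=\bigoplus_xL^2(\G_x,\E)\otimes_{\E_x}\F_x$. By (F1),
$L^2(\G_x,\E)=[L^2(\G_x,\N)\E_x]$. Therefore
\[
\K=\bigoplus_{n\ge0}\K_n,\qquad
\K_n=\bigoplus_xL^2(\G_x,\N)\otimes_{C_x}X_x^{\otimes n}\otimes\H_x .
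\]
On each $\K_n$, the algebra $\Gamma_c(\N)$ acts by regular representations of
$\N$, and on $\K_0$ these give the norm of $\cred(\N)$. So
$C\cpr\G=\cred(\N)$, and this algebra acts faithfully on $\K_0$.

Again by (F1), $\Gamma_c(\X)$ maps $L^2(\G_x,\N)$ into $[L^2(\G_x,\N)X_x]$,
and hence $\K_n$ into $\K_{n+1}$. So the coefficient algebra acts faithfully
on the orthogonal complement of $(X\cpr\G)\K$. By \cite[Theorem 2.1]{FR}, a
Toeplitz representation with this property is faithful on the Toeplitz
algebra. Finally, by \eqref{prod} and (F1), the closed algebra generated by
$\Gamma_r(\N)$ and $\Gamma_r(\X)$ is $\Gamma_r(\A)$, which generates
$\cred(\E)$.
\end{proof}

\begin{theorem}\label{HaoNg}
Let $(\E,\N)$ be a Fell action of $\G$ on a non-degenerate
$\ca$-correspondence $(X,C)$.
\begin{itemize}
\item[(i)] If $\G$ is Hausdorff, then $\E$ has a quotient Fell bundle whose
unit algebra is $\O_X$. Writing $\O_X\cpr\G$ for its reduced $\ca$-algebra, we
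have
\[
\O_X\cpr\G\simeq\O_{X\cpr\G}.
\]
\item[(ii)] For arbitrary $\G$, the algebra $\O_{X\cpr\G}$ is the image of
$\cred(\E)$ under the direct sum of the regular representations induced from
faithful representations of the algebras $\O_{X_x}$, $x\in\G^0$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{tensor} and \cite[Theorem 3.7]{KK} give
$\O_{X\cpr\G}\simeq\cenv(\Gamma_r(\A))$, and Theorem~\ref{main} computes this
envelope. By Theorem~\ref{rigged} we have
$\E_x/\J_x=\cenv(\T^+_{X_x})=\O_{X_x}$, and in the Hausdorff case the unit
algebra of $\E/\I$ is $\cenv(\T_X^+)=\O_X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{More on Shilov ideals of bundles}

Theorem~\ref{main} also applies when the fibres of $\A$ over the units carry
no information.

\begin{theorem}\label{simple}
Suppose that $\E_x$ is simple for every $x\in\G^0$. Then
$\cenv(\Gamma_r(\A))\simeq\cred(\E)$ for every algebra bundle $\A$ in $\E$,
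whether or not $\G$ is Hausdorff.
\end{theorem}

\begin{proof}
Suppose that $\J_x\ne0$. Then $\J_x=\E_x$, so $\J_g=\E_g$ whenever $s(g)=x$ or
$r(g)=x$. As $\J$ is a boundary ideal, $\A_g=0$ for all such $g$. Then every
product of elements of $\A\cup\A^*$ that lies in $\E_x$ vanishes, and
$\E_x=0$. This contradiction shows that $\J=0$, and Theorem~\ref{main}
applies.
\end{proof}

For instance, let $\E$ be a line bundle, and let $S\subseteq\G$ be an open set
that is closed under products and generates $\G$ as a groupoid. Then the
twisted groupoid algebra $\cred(\E)$ is the $\ca$-envelope of the closed
algebra spanned by the sections vanishing off $S$. In particular, for a
non-empty open subsemigroup $S$ of a connected locally compact group $G$, the
closure of $L^1(S)$ in $\cred(G)$ has $\ca$-envelope $\cred(G)$.

We end with an example showing why, for non-Hausdorff groupoids,
Theorem~\ref{main} has to use an ideal that need not be a subbundle.

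\begin{example}
Let $\G$ be $[0,1]$ with the origin doubled. This is an \'etale group bundle
whose only non-trivial fibre is $\mathbb Z/2$, over $0$. Here
$\cred(\G)=C[0,1]\oplus\bbC$, the second summand coming from the sign
character of that fibre. Let $\G$ act trivially on $C=C[0,1]\oplus M_2$, with
$M_2$ placed over $0$, and let
\[
A=\Big\{\Big(f,\begin{pmatrix}f(0)&b\\0&c\end{pmatrix}\Big):
f\in C[0,1],\ b,c\in\bbC\Big\}.
\]
The algebra $A$ generates $C$ and meets every non-zero ideal of $C$
non-trivially, so $C=\cenv(A)$. By Theorem~\ref{rigged}(ii), $\J_x=0$ for
$x>0$, while $\J_0$ is the first summand of $C_0=\bbC\oplus M_2$.
Theorem~\ref{main} gives
\[
\cenv(A\cpr\G)\simeq C[0,1]\oplus M_2\oplus M_2 ,
\]
whereas $\cenv(A)\cpr\G\simeq C[0,1]\oplus\bbC\oplus M_2\oplus M_2$.
\end{example}

\end{document}
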